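\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\bA}{\mathbf A}
\newcommand{\Cat}{\text{--Cat}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}

\begin{document}

\title{Enrichment Over Iterated Monoidal Categories:\\ Converse, Optimality and Nerves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forcey showed that the categories enriched over a $k$--fold monoidal category $\V$ form a $(k-1)$--fold monoidal 2--category $\V\Cat$, and proposed to read this as a delooping. We prove that his construction can be reversed. Suppose that $\V$ has an absorbing initial object. Then the $k$--fold structures extending the monoidal structure of $\V$ are equivalent to the $(k-1)$--fold structures on the ordinary category $\V\Cat$ which have the usual unit, have pairs as objects, and preserve full subcategories. No formula for the hom--objects is assumed, and examples show that none of the hypotheses can be omitted. The number $k-1$ is optimal without any such hypothesis: for every $k$ there is a $k$--fold monoidal $\V$ for which $\V\Cat$ has no $k$--fold monoidal structure at all. Finally, for every small $k$--fold monoidal $\V$ we exhibit a $(k-1)$--fold monoidal 2--category of enriched categories whose nerve deloops the group completion of the nerve of $\V$.
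\end{abstract}

\section{Introduction}

A space and its loop space determine each other, as long as the space is connected and one remembers the multiplication of loops. It is natural to ask how much of this survives for categories. Balteanu, Fiedorowicz, Schw\"anzl and Vogt \cite{BFSV} introduced $k$--fold monoidal categories and proved that their nerves group complete to $k$--fold loop spaces. Joyal and Street \cite{JS} had observed that $\V\Cat$ is monoidal when $\V$ is braided, and that it inherits the braiding only when $\V$ is symmetric. Forcey \cite{F1} placed these facts in a pattern: if $\V$ is $k$--fold monoidal then $\V\Cat$ is $(k-1)$--fold monoidal. He iterated the construction in \cite{F2}.

Several extensions have appeared since. Aguiar and Mahajan \cite{AM} allow the products to have different units, and Batanin and Markl \cite{BM} enrich over the resulting duoidal categories. Gepner and Haugseng \cite{GH} show that the $\infty$--categories enriched over an $\mathbb E_k$--monoidal base form an $\mathbb E_{k-1}$--monoidal $\infty$--category. Garner and L\'opez Franco \cite{GLF} construct a different tensor product, for categories enriched over the second product of a 2--fold monoidal category. Fujii and Lack \cite{FL} study the formal properties of the assignment $\V\mapsto\V\Cat$. These results pass from structure on the base to structure on the enriched categories. I have not found in the literature a converse, or a proof that a product is necessarily lost. The negative results in \cite{F1} concern only braidings whose components are assumed to come from the braiding of $\V$.

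The present paper supplies both. Sections 2 and 3 review enrichment and $k$--fold monoidal categories. Section 4 characterizes change of base among all functors between categories of enriched categories. Its construction is a collage, and owes its idea to Street's description \cite{St} of modules as cofibrations in $\V\Cat$. Section 5 deduces the main theorem: a $(k-1)$--fold structure on $\V\Cat$ with the usual unit, if it preserves full subcategories, determines a $k$--fold structure on $\V$, and agrees with Forcey's construction on pairs of objects. One would like the converse with no hypotheses. That statement is false, and Section 5 gives a counterexample for each hypothesis. I do not classify the structures which fail to preserve full subcategories. Section 6 shows that even these cannot improve on $k-1$ in general.

Forcey also asked whether the group completion of the nerve of $\V$ is the loop space of the group completed nerve of $\V\Cat$, and expected counterexamples. Section 7 notes why this fails as stated, and proves it for every small $\V$ after a change in the class of enriched categories. The argument uses the geometric nerves of Street and Duskin, as studied by Carrasco, Cegarra and Garz\'on \cite{CCG}. Iterating it gives an explicit category whose nerve is the $k$--fold delooping that exists by \cite{BFSV}.

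The proofs in Sections 6 and 7 do not depend on those in Sections 4 and 5.

\section{Review of Enrichment and Change of Base}

We suppress the associativity and unit constraints of a monoidal category $(\V,\ot,I)$ when no confusion results. As in \cite{Kelly}, a small $\V$--category $\A$ has a set $|\A|$ of objects, hom--objects $\A(a,b)$, compositions $M:\A(b,c)\ot\A(a,b)\to\A(a,c)$ and identities $j_a:I\to\A(a,a)$. An \emph{arrow} $a\to b$ is a morphism $I\to\A(a,b)$. Arrows act on hom--objects by composition. A $\V$--functor $f$ is \emph{fully faithful} if all its components $f_{ab}$ are invertible. The unit $\V$--category $\I$ has one object, with hom--object $I$, and we identify objects of $\A$ with $\V$--functors $\I\to\A$. Unless 2--cells are mentioned, $\V\Cat$ means the ordinary category.

We treat tuples componentwise. For $\bA=(\A_1,\dots,\A_n)$, an object $a$ of $\bA$ is an element of $\prod|\A_i|$, and $\bA(a,b)$ is the object $(\A_i(a_i,b_i))_i$ of $\V^n$. The tuple $(\I,\dots,\I)$ is again written $\I$.

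Monoidal functors are lax. Thus $F:\V^n\to\W$ comes with morphisms $\phi:FY\ot FX\to F(Y\ot X)$ and $\phi_0:I\to FI$.

\begin{definition}
The \emph{change of base} $F_*:(\V\Cat)^n\to\W\Cat$ sends $\bA$ to the $\W$--category with the objects of $\bA$, hom--objects $F(\bA(a,b))$, composition $F(M)\phi$ and identities $F(j)\phi_0$.
\end{definition}

This is a 2--functor, and it preserves fully faithful functors. A monoidal natural transformation $t:F\to G$ induces a 2--natural transformation $t_*:F_*\to G_*$ which is the identity on objects. These assignments respect composition and the substitution of functors into one another \cite{EK}.

\begin{definition}
An initial object $0$ of $\V$ is \emph{absorbing} if $X\ot0$ and $0\ot X$ are initial for all $X$. Given such an object, $\Sigma(X_m,\dots,X_1)$ is the $\V$--category with objects $0,\dots,m$ whose hom--object from $p$ to $q$ is $X_q\ot\dots\ot X_{p+1}$ for $p<q$, is $I$ for $p=q$, and is $0$ for $p>q$. Each composition is a constraint of $\V$ or has initial source.
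\end{definition}

Any initial object of a biclosed monoidal category is absorbing. Also, any $\V$ can be enlarged to a monoidal category $\V_\bot$ by adjoining an absorbing initial object $\bot$ which receives no morphism from an object of $\V$.

A $\V$--functor $\Sigma(X_m,\dots,X_1)\to\A$ amounts to objects $a_0,\dots,a_m$ and morphisms $X_p\to\A(a_{p-1},a_p)$. In particular an arrow of $\A$ is a $\V$--functor $\Sigma I\to\A$. The identity of $\A(a,b)$ gives a $\V$--functor $\epsilon_{ab}:\Sigma\A(a,b)\to\A$, and for $f:\A\to\B$ we have
\begin{equation}\label{eps}
f\circ\epsilon_{ab}=\epsilon_{fa,fb}\circ\Sigma(f_{ab}).
\end{equation}

\section{$k$--fold Monoidal Categories}

\begin{definition}[\cite{BFSV,F1}]
A \emph{$k$--fold monoidal structure} on a category consists of monoidal structures $\ot_1,\dots,\ot_k$ with a common unit object $I$, and natural transformations
$$\eta^{ij}_{ABCD}:(A\ot_jB)\ot_i(C\ot_jD)\to(A\ot_iC)\ot_j(B\ot_iD)\qquad(i<j),$$
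subject to the following conditions.
\begin{enumerate}
\item[(a)] $\eta^{ij}_{ABII}$ and $\eta^{ij}_{IIAB}$ are the evident composites of unit constraints.
\item[(b)] So are $\eta^{ij}_{AIBI}$ and $\eta^{ij}_{IAIB}$.
\item[(c)] The two composites of interchanges from $(A\ot_jB)\ot_i(C\ot_jD)\ot_i(E\ot_jF)$ to $(A\ot_iC\ot_iE)\ot_j(B\ot_iD\ot_iF)$ agree.
\item[(d)] The two composites of interchanges from $(A\ot_jB\ot_jC)\ot_i(D\ot_jE\ot_jF)$ to $(A\ot_iD)\ot_j(B\ot_iE)\ot_j(C\ot_iF)$ agree.
\item[(e)] For $i<j<l$, the hexagon of interchanges commutes which leads from
$$((A\ot_lA')\ot_j(B\ot_lB'))\ot_i((C\ot_lC')\ot_j(D\ot_lD'))$$
to
$$((A\ot_iC)\ot_j(B\ot_iD))\ot_l((A'\ot_iC')\ot_j(B'\ot_iD')).$$
\end{enumerate}
An \emph{isomorphism} of such structures with the same unit is a family of natural isomorphisms $\ot_i\cong\ot_i'$ commuting with all constraints and interchanges. A \emph{$k$--fold extension} of a monoidal category $\V$ is a $k$--fold structure whose first monoidal structure is that of $\V$. Isomorphisms of extensions are required to be the identity on $\ot_1$.
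\end{definition}

The unit is strict in \cite{F1}. We allow unit constraints, since $\I$ is literally a unit only up to isomorphism. This makes no essential difference, because one can redefine the products with $I$ and transport the structure along the constraints. A symmetric monoidal category is $k$--fold monoidal for all $k$, with all products equal.

The recursive form of the definition in \cite{BFSV,F1} reads as follows.

\begin{quote}
(R) A $k$--fold extension of $\V$ is the same as a $(k-1)$--fold structure $\ot_2,\dots,\ot_k$ with unit $I$, in which each product is a monoidal functor $\V^2\to\V$ and all constraints and interchanges are monoidal natural transformations.
\end{quote}

Here $I$ is regarded as the trivial monoidal functor $\V^0\to\V$. The morphism $\phi$ of $\ot_j$ is $\eta^{1j}$. Monoidality of the unit constraints of $\ot_j$ says that $\phi_0$ is the constraint $I\cong I\ot_jI$ and that (b) holds for $\eta^{1j}$. The monoidal functor axioms are then (a) and (c). Monoidality of the associator of $\ot_j$ is (d), and monoidality of $\eta^{ij}$ is (e) for the triple $(1,i,j)$. The remaining compatibilities with $\phi_0$ follow from the unit conditions.

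Applying change of base to (R) gives Forcey's $(k-1)$--fold structure on $\V\Cat$. Its unit is $\I$ and its products are
$$\A\ot^{(1)}_i\B=(\ot_{i+1})_*(\A,\B).$$

\section{Functors Between Categories of Enriched Categories}

Throughout this section $\V$ has an absorbing initial object and $\W$ is any monoidal category. A functor $\Phi:(\V\Cat)^n\to\W\Cat$ \emph{preserves full subcategories} if it takes each tuple of inclusions of full subcategories to a fully faithful $\W$--functor. If an object $*$ of $\Phi\I$ has been chosen, then each object $a:\I\to\bA$ determines an object $[a]=\Phi(a)(*)$ of $\Phi\bA$. For $X\in\V^n$, the constant objects of the tuple $\Sigma X$ are written $0$ and $1$.

\begin{theorem}\label{rec}
Let $\Phi:(\V\Cat)^n\to\W\Cat$ preserve full subcategories, and let $*$ be an object of $\Phi\I$. Suppose there is an arrow $u:[0]\to[1]$ in $\Phi(\Sigma I)$ which the collapse $\Sigma I\to\I$ takes to the identity of $*$. Then there are a monoidal functor $F:\V^n\to\W$ and fully faithful $\W$--functors
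$$\kappa:F_*\bA\to\Phi\bA,\qquad a\mapsto[a],$$
natural in $\bA$.
\end{theorem}

If $\Phi$ is a 2--functor, then $u$ can be obtained by applying $\Phi$ to the evident 2--cell from $0$ to $1$. So a 2--functor $\V\Cat\to\W\Cat$ which commutes with taking objects and preserves full subcategories is isomorphic to a change of base.

\begin{proof}
Define a functor $F$ and morphisms $\kappa_{ab}$ by
$$F(X)=\Phi(\Sigma X)([0],[1]),\qquad \kappa_{ab}=\Phi(\epsilon_{ab})_{[0][1]}:F(\bA(a,b))\to\Phi\bA([a],[b]).$$
By (\ref{eps}), $\kappa_{ab}$ is natural in the triple $(\bA,a,b)$. The main task is to invert it.

\emph{A collage.} Given a $\V$--category $\A$ with objects $a,b$, let $\hat\A$ have object set $|\A|\sqcup\{s,t\}$. Give $s$ height $0$, the objects of $\A$ height $1$, and $t$ height $2$. Let $p:|\hat\A|\to|\A|$ fix $|\A|$ and send $s$ to $a$ and $t$ to $b$. Put
$$\hat\A(x,y)=\begin{cases}
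I&\text{if $x=y=s$ or $x=y=t$,}\\
0&\text{if $x$ is higher than $y$,}\\
\A(px,py)&\text{otherwise.}
\end{cases}$$
Composition is forced if a factor is of the second kind. Otherwise it is a unit constraint if a factor is of the first kind, and it is the composition of $\A$ if both are of the third kind. Each instance of an enriched category axiom has initial source, or holds by unit coherence, or is an axiom of $\A$.

The function $p$ extends to a $\V$--functor $\hat\A\to\A$, given on the three kinds of hom--object by $j$, by the unique morphism, and by the identity. There are inclusions of full subcategories
$$i:\A\to\hat\A,\qquad \iota:\Sigma\A(a,b)\to\hat\A,$$
the second with image $\{s,t\}$. They satisfy $pi=1$ and $p\iota=\epsilon_{ab}$. The morphisms $j_a$ and $j_b$ define arrows $\sigma:s\to a$ and $\tau:b\to t$ in $\hat\A$. Regarded as $\V$--functors $\Sigma I\to\A$, both $p\sigma$ and $p\tau$ factor through the collapse.

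All this is natural in $(\A,a,b)$. Explicitly, $f:\A\to\A'$ with $fa=a'$ and $fb=b'$ induces $\hat f:\hat\A\to\hat\A'$ with
\begin{equation}\label{hat}
\hat fi=i'f,\qquad \hat f\iota=\iota'\Sigma(f_{ab}),\qquad \hat f\sigma=\sigma',\qquad \hat f\tau=\tau'.
\end{equation}

\emph{The inverse.} Apply the construction to each component of $(\bA,a,b)$. We get arrows $\bar\sigma=\Phi(\sigma)u:[s]\to[a]$ and $\bar\tau=\Phi(\tau)u:[b]\to[t]$ in $\Phi\hat\bA$. By the hypothesis on $u$, the functor $\Phi(p)$ takes both to identities. Since $\Phi(\iota)$ is fully faithful, we may define $\rho_{ab}$ to be the composite
$$\Phi\bA([a],[b])\xrightarrow{\Phi(i)}\Phi\hat\bA([a],[b])\xrightarrow{\bar\tau\circ-\circ\bar\sigma}\Phi\hat\bA([s],[t])\xrightarrow{\Phi(\iota)^{-1}}F(\bA(a,b)).$$
As $\kappa_{ab}=\Phi(p)\Phi(\iota)$, we have
$$\kappa_{ab}\rho_{ab}=\Phi(p)\,(\bar\tau\circ-\circ\bar\sigma)\,\Phi(i)=\Phi(pi)=1.$$
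For the triple $(\Sigma X,0,1)$ the functor $\epsilon_{01}$ is the identity. For this triple, therefore, $\kappa_{01}=1$ and so $\rho_{01}=1$. By (\ref{hat}), $\rho$ is natural in triples. Naturality with respect to $\epsilon_{ab}:(\Sigma\bA(a,b),0,1)\to(\bA,a,b)$ now gives
$$\rho_{ab}\kappa_{ab}=F(1)\rho_{01}=1.$$
Thus $\kappa_{ab}$ is invertible.

\emph{The monoidal structure.} Transport composition and identities along the $\kappa_{ab}$. This gives a $\W$--category $\bA^F$ with the objects of $\bA$ and hom--objects $F(\bA(a,b))$, together with a fully faithful $\kappa:\bA^F\to\Phi\bA$. By naturality of $\kappa_{ab}$, each $f:\bA\to\bA'$ induces a $\W$--functor $f^F$ with components $F(f_{ab})$.

Let $\phi:FY\ot FX\to F(Y\ot X)$ be the composition of $\Sigma(Y,X)^F$ at the objects $0,1,2$. Let $\phi_0:I\to FI$ be the identity of the object of $\I^F$. The $\W$--functors $\Sigma(g,f)^F$ show that $\phi$ is natural. The canonical functor $\Sigma(\bA(b,c),\bA(a,b))\to\bA$ has component $M$ at $(0,2)$. Applying $(-)^F$ to it shows that composition in $\bA^F$ is $F(M)\phi$. Applying $(-)^F$ to $a:\I\to\bA$ shows that the identities are $F(j_a)\phi_0$. Consequently associativity in $\Sigma(Z,Y,X)^F$ at $0,1,2,3$ is the associativity axiom for $(F,\phi,\phi_0)$, and the unit laws in $(\Sigma X)^F$ at $0,1$ are its unit axioms. So $F$ is monoidal and $\bA^F=F_*\bA$.
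\end{proof}

Natural transformations can be recovered as well.

\begin{lemma}\label{lift}
Let $F,G:\V^n\to\W$ be monoidal functors. Let $\kappa:F_*\to\Phi$ and $\kappa':G_*\to\Psi$ be natural transformations with fully faithful components, and suppose that $\Psi\I$ has exactly one object. For every natural transformation $\theta:\Phi\to\Psi$ there is a unique monoidal natural transformation $t:F\to G$ with $\theta\kappa=\kappa't_*$.
\end{lemma}

\begin{proof}
Naturality with respect to $a:\I\to\bA$ gives $\theta\kappa(a)=\kappa'(a)$. Since $\kappa'$ is fully faithful, there is a unique $\W$--functor $\tau_{\bA}:F_*\bA\to G_*\bA$ which is the identity on objects and satisfies $\kappa'\tau_{\bA}=\theta\kappa$. It is natural in $\bA$, again because $\kappa'$ is fully faithful.

We are forced to take for $t_X$ the component of $\tau_{\Sigma X}$ at $(0,1)$, and this is natural in $X$. Naturality of $\tau$ with respect to $\epsilon_{ab}$ shows that the component of $\tau_{\bA}$ at $(a,b)$ is $t_{\bA(a,b)}$. Finally, $\tau_{\Sigma(Y,X)}$ preserves composition and $\tau_\I$ preserves the identity. These two facts say that $t$ is monoidal.
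\end{proof}

We call $t$ the \emph{lift} of $\theta$. Taking $\kappa$ and $\kappa'$ to be identities, we see that every natural transformation $F_*\to G_*$ is $t_*$ for a unique $t$.

\section{Iterated Monoidal Structures on $\V$--Cat}

Let $\bt$ be a monoidal product on $\V\Cat$ with unit $\I$. Then $\I\bt\I$ has exactly one object, so there is a canonical function $|\A|\times|\B|\to|\A\bt\B|$, written $(a,b)\mapsto[a,b]$. We say that $\bt$ \emph{has pairs as objects} if this function is always bijective. Forcey's products have pairs as objects and preserve full subcategories. We can now state the main result.

\begin{theorem}\label{main}
Let $\V$ be a monoidal category with an absorbing initial object, and let $k\ge2$.
\begin{enumerate}
\item Let $\bt_1,\dots,\bt_{k-1}$ be a $(k-1)$--fold monoidal structure on the ordinary category $\V\Cat$, with unit $\I$, whose products preserve full subcategories. Then there are a $k$--fold extension of $\V$ and natural fully faithful $\V$--functors
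$$\kappa_i:\A\ot^{(1)}_i\B\to\A\bt_i\B$$
which commute with all constraints and interchanges. These data are unique up to a unique isomorphism.
\item Forcey's construction is an equivalence from the groupoid of $k$--fold extensions of $\V$ to the groupoid of those structures as in (1) whose products have pairs as objects.
\end{enumerate}
In particular, $\V\Cat$ has a structure as in (1) if and only if $\V$ has a $k$--fold extension.
\end{theorem}

Nothing is assumed about 2--cells. It follows from (2) that the structures named there extend to the 2--category $\V\Cat$.

The theorem also gives a criterion for an arbitrary monoidal category: $\V$ has a $k$--fold extension if and only if $\V_\bot\Cat$ has a structure as in (1). Indeed, an extension of $\V$ extends to $\V_\bot$ on making $\bot$ absorbing for all products. Conversely an extension of $\V_\bot$ restricts to $\V$, because the morphism $\eta^{1j}_{XIIY}:X\ot_1Y\to X\ot_jY$ prevents $X\ot_jY$ from being $\bot$ when $X,Y\in\V$.

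\begin{example}
Let $\V$ have a braiding $c$ and an absorbing initial object. Give $\V\Cat$ the product defined by $\ot_2=\ot$ and $\eta_{ABCD}=1\ot c_{BC}\ot1$. By Lemma \ref{lift}, any braiding of this product is induced by a monoidal natural transformation $t_{AB}:A\ot B\to B\ot A$. Thus
$$t_{A\ot C,B\ot D}\circ\eta_{ABCD}=\eta_{BADC}\circ(t_{AB}\ot t_{CD}).$$
Braidings commute with unit constraints, so $t_{AI}$ and $t_{IA}$ are identities. Setting $B=C=I$ gives $t=c$. Setting $A=D=I$ then gives $c_{CB}c_{BC}=1$ (compare \cite[Proposition 6.13]{AM}). So $\V\Cat$ has a braiding only if $c$ is a symmetry, and it then has exactly one. The assumption in \cite{F1} that the braiding comes from $c$ is therefore unnecessary for such $\V$.
\end{example}

\begin{example}
Preservation of full subcategories cannot be omitted. Let $G$ be a nonabelian group, and let $\V$ be the poset of subsets of $G$ under elementwise multiplication. The empty set is absorbing. In a 2--fold extension, $P=\{g\}\ot_2\{h\}$ would contain both $gh$ and $hg$, by $\eta_{AIIB}$ and $\eta_{IABI}$. For the same reason $Q=\{g^{-1}\}\ot_2\{h^{-1}\}$ would be nonempty. Interchange gives $PQ\subseteq\{1\}$, so $P$ has one element and $gh=hg$. Hence $\V$ has no 2--fold extension.

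Nevertheless $\V\Cat$ is symmetric monoidal with unit $\I$ under the funny tensor product \cite{We}. The objects of $\A\,\square\,\B$ are pairs. A hom--object consists of all products $g_r\cdots g_1$ along paths that move one coordinate at a time, where each $g_l$ lies in the corresponding hom--object of $\A$ or $\B$. Both triple products have the same description by paths. Coherence is automatic, since here a $\V$--functor is determined by its action on objects. This product is even a 2--functor: a 2--cell $f\to f':\A\to\A'$ exists, uniquely, exactly when $1\in\A'(fa,f'a)$ for all $a$, and $\square$ preserves that condition.
\end{example}

\begin{example}
The other hypotheses are needed too.

\emph{The unit.} For the $\V$ of the last example, disjoint union is a symmetric monoidal structure on $\V\Cat$ which preserves full subcategories.

\emph{The initial object.} Let $\V$ be the free monoid on two generators, as a discrete category. It has no 2--fold extension, since that would force commutativity. All hom--objects of a $\V$--category are $I$, so $\V\Cat$ is the category of sets, with every function fully faithful. Its cartesian product satisfies all the other hypotheses.

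\emph{Pairs as objects.} Let $\V=\mathbf{Set}$. For an object $a$ of a category, let $w(a)$ be the universal abelian group on its endomorphism monoid. Let $\A\bt\B$ have objects $(a,b,\xi)$ with $\xi\in w(a)\ot_{\mathbb Z}w(b)$, and hom--sets $\A(a,a')\times\B(b,b')$. We have $w(a,b,\xi)=w(a)\oplus w(b)$. So in any bracketing of an iterated product, an object consists of objects $a_1,\dots,a_n$ and an element of $w(a_p)\ot_{\mathbb Z}w(a_q)$ for each $p<q$. This gives a monoidal structure with unit $\I$ which preserves full subcategories, and for which $\kappa_1$ is not invertible.
\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The products.} Fix $i$. For objects $a$ of $\A$ and $b$ of $\B$ there are $\V$--functors
$$\A\cong\A\bt_i\I\xrightarrow{1\bt_ib}\A\bt_i\B,\qquad \B\cong\I\bt_i\B\xrightarrow{a\bt_i1}\A\bt_i\B,$$
which send $a$ and $b$ respectively to $[a,b]$. Take $\A=\B=\Sigma I$ and apply these functors to the generating arrow of $\Sigma I$. We obtain arrows $[0,0]\to[1,0]\to[1,1]$. By naturality of the unit constraints, the collapse takes each of them to the identity in $\I\bt_i\I$. Their composite therefore serves as $u$ in Theorem \ref{rec}. That theorem gives a monoidal functor $\V^2\to\V$, which we name $\ot_{i+1}$, and a natural fully faithful $\kappa_i:(\ot_{i+1})_*\to\bt_i$.

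\emph{The constraints and interchanges.} Consider a word $w$ built from the unit, $k-1$ binary operation symbols, and $n$ variables which each occur once. Reading the $i$th symbol as $\bt_i$ gives a functor $w_\bt:(\V\Cat)^n\to\V\Cat$, and $w_\bt\I\cong\I$ has one object. Reading it as $\ot_{i+1}$ gives a monoidal functor $w_\ot:\V^n\to\V$. Define $\kappa_w:(w_\ot)_*\to w_\bt$ recursively. It is the identity for a variable or the unit. If $w$ is the $i$th product of $v$ and $v'$, then
$$\kappa_w=\kappa_i\circ\bigl(\kappa_v\ot^{(1)}_i\kappa_{v'}\bigr).$$
Change of base preserves fully faithful functors, so every $\kappa_w$ is fully faithful. By Lemma \ref{lift}, every natural transformation $\theta:w_\bt\to w'_\bt$ has a unique lift $t:w_\ot\to w'_\ot$.

By uniqueness, lifting preserves identities and composites, and hence inverses. By naturality of $\kappa_i$, the lift of $\theta\bt_i\theta'$ is $t\ot_{i+1}t'$. Lifting also commutes with substituting words $v=(v_1,\dots,v_n)$ for the variables. To see this, note that $\kappa_{w(v)}=\kappa_w\circ(w_\ot)_*(\kappa_v)$, by induction on $w$. Then, by naturality of $t_*$,
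$$\theta\circ\kappa_{w(v)}=\kappa_{w'}\circ t_*\circ(w_\ot)_*(\kappa_v)=\kappa_{w'}\circ(w'_\ot)_*(\kappa_v)\circ t_*=\kappa_{w'(v)}\circ t_*.$$

Now lift the associators, unit constraints and interchanges of the $\bt_i$. Every axiom of a $(k-1)$--fold structure equates two transformations built from these by composition, inversion of constraints, products and substitution. So the lifts satisfy the same axioms. By (R) they form a $k$--fold extension of $\V$. The equations defining the lifts say exactly that the $\kappa_i$ commute with the constraints and interchanges.

\emph{Uniqueness.} Given a second extension with functors $\kappa_i'$, lift the identity of $\bt_i$ along $\kappa_i$ and $\kappa_i'$. This gives the unique monoidal isomorphism $t_i:\ot_{i+1}\to\ot'_{i+1}$ with $\kappa_i=\kappa_i'(t_i)_*$. In a square expressing compatibility of the $t_i$ with a constraint or interchange, both legs are lifts of the corresponding transformation of the $\bt_i$. So the square commutes. Compatibility with $\eta^{1,i+1}$ is the monoidality of $t_i$. This proves (1).

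\emph{The equivalence.} If $\bt_i$ has pairs as objects, then $\kappa_i$ is fully faithful and bijective on objects, hence invertible. So Forcey's construction is essentially surjective. An isomorphism between the structures induced by two extensions is of the form $((t_i)_*)_i$ for unique monoidal isomorphisms $t_i$, by Lemma \ref{lift}. These commute with the constraints and interchanges because $t\mapsto t_*$ is injective and respects composition and substitution. So the construction is also fully faithful.
\end{proof}

The converse can be iterated. For an $n$--fold monoidal $\V$, put $\V_0=\V$ and $\V_r=\V_{r-1}\Cat$ for $1\le r\le n$. Then $\V_r$ is $(n-r)$--fold monoidal \cite{F2}. Call a morphism of $\V_r$ \emph{$1$--full} if it is fully faithful and injective on objects. For $2\le j\le r$, call it \emph{$j$--full} if it is bijective on objects and its components are $(j-1)$--full.

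\begin{corollary}
Let $\V$ be $n$--fold monoidal, with an initial object that is absorbing for $\ot_1$, and let $m\ge1$. The structure of $\V$ extends to an $(n+m)$--fold one if and only if $\V_n$ has an $m$--fold structure with unit $\I$ whose products preserve $j$--full morphisms for $1\le j\le n$.
\end{corollary}

\begin{proof}
Forcey's products preserve $j$--full morphisms, by induction on $j$. This proves necessity.

For sufficiency we show, by descending induction on $r$, that the structure of $\V_r$ extends by $m$ further products which preserve $j$--full morphisms for $j\le r$. Given this for some $r\ge1$, apply Theorem \ref{main} to the base $\V_{r-1}$. If $r>1$, its absorbing initial object is the empty category. By the uniqueness statement, applied to the first $n-r$ products of $\V_r$, the resulting structure on $\V_{r-1}$ extends the given one up to isomorphism. Each new product $f\ot g$ is a component of $\Sigma f\bt\Sigma g$, and $\Sigma f$ is $(j+1)$--full when $f$ is $j$--full. So the new products preserve $j$--full morphisms for $j\le r-1$.
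\end{proof}

\section{The Loss of One Product}

Example 2 shows that $\V\Cat$ can have more products than $\V$ accounts for. To prove that $k-1$ is optimal we must therefore rule out arbitrary products, with arbitrary units.

\begin{theorem}\label{sharp}
For every $k\ge1$ there is a small $k$--fold monoidal category $\V$, strictly associative and unital, such that the ordinary category $\V\Cat$ admits no $k$--fold monoidal structure.
\end{theorem}

The example is modeled on the binary operations of the operad of \cite{BFSV}.

\begin{example}\label{T}
The category $\T$ has an object $I$ of degree 0, an object $X$ of degree 1, objects $Y_1,\dots,Y_k$ of degree 2, and one object $Z_n$ of each degree $n\ge3$. An object of degree $d\le2$ carries the ordered set of \emph{letters} $\{1,\dots,d\}$. A morphism between two such objects is an injection from the letters of the target to the letters of the source, with two restrictions: there are no morphisms $Y_i\to Y_j$ for $i>j$, and the only morphism $Y_i\to Y_i$ is the identity. The object $Z_n$ has exactly one morphism to each object of degree at most $n$. There are no other morphisms.

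Thus $I$ is terminal, and is the only object receiving a morphism from $I$. There are two morphisms $\pi_1,\pi_2:Y_i\to X$. There are two morphisms $Y_i\to Y_j$ exactly when $i<j$.

Let $I$ be a strict unit for $\ot_i$, and let $X\ot_iX=Y_i$. Let every other product of two nonunit objects be $Z_n$, where $n$ is the sum of their degrees. The product of two morphisms is given by placing the injections side by side if its source has degree at most 2. Otherwise there is no choice. Each $\ot_i$ is strictly associative.

In total degree at least 3, let $\eta^{ij}_{ABCD}$ be the identity. In lower degree, let it be the bijection of letters that exchanges the blocks $B$ and $C$. This is a permitted morphism: it is an identity unless $A=D=X$ or $B=C=X$, and in those cases it goes from $Y_i$ to $Y_j$ with $i<j$.

Consider any diagram expressing functoriality, naturality or one of (a)--(e). If its source has degree at least 3, it commutes because morphisms out of $Z_n$ are unique. Otherwise it commutes because finite sets and injections form a symmetric monoidal category under disjoint union. So $\T$ is $k$--fold monoidal.
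\end{example}

\begin{proof}[Proof of Theorem \ref{sharp}]
We regard groups as discrete monoidal categories. For $k=1$, let $G$ be a finite nonabelian group and $\V=G$. For $k\ge2$, let $G=\mathbb Z/2$ and $\V=\T\times G$, and identify $\T$ with the part of $\V$ lying over the neutral element. In both cases every object of $\V$ has a \emph{color} in $G$, which is multiplicative and is preserved by morphisms. Let $\E$ be the $\V$--category with object set $G$ and $\E(g,h)=hg^{-1}$, paired with $I\in\T$ if $k\ge2$.

Suppose that $\bt_1,\dots,\bt_k$ is a $k$--fold structure on $\V\Cat$, with unit $\U$.

\emph{The unit is nonempty.} Otherwise $\U$ is initial, and there are $\V$--functors $\nu:\A\to\A\bt_1\B$ and $\nu':\B\to\A\bt_1\B$, natural in $\A$ and $\B$. Take $\A=\E$ and $\B=\I$, and let $o$ be the object of $\I$. By naturality with respect to $g:\I\to\E$, the color of $(\E\bt_1\I)(\nu g,\nu'o)$ does not depend on $g$. Composition then shows that $(\E\bt_1\I)(\nu g,\nu h)$ has neutral color. But it receives a morphism from $\E(g,h)$, which is a contradiction for $g\ne h$.

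Fix an object $x$ of $\U$. For $\V$--functors $e,e':\U\to\A$, let $\langle e,e'\rangle_i$ be the image of $x$ under
$$\U\cong\U\bt_i\U\xrightarrow{e\bt_ie'}\A\bt_i\A.$$
The two unit constraints agree on $\U\bt_i\U$. So the $\V$--functors
\begin{equation}\label{edges}
\A\cong\A\bt_i\U\xrightarrow{1\bt_ie'}\A\bt_i\A,\qquad \A\cong\U\bt_i\A\xrightarrow{e\bt_i1}\A\bt_i\A
\end{equation}
send $ex$ and $e'x$ respectively to $\langle e,e'\rangle_i$.

\emph{The case $k=1$.} For $g\in G$, the formula $e_g(y)=\U(x,y)g$ defines a $\V$--functor $e_g:\U\to\E$ with $e_gx=g$. We compute the hom--object of $\E\bt_1\E$ from $\langle e_1,e_1\rangle_1$ to $\langle e_g,e_h\rangle_1$ using (\ref{edges}). Composing through $\langle e_g,e_1\rangle_1$ gives $hg$, and composing through $\langle e_1,e_h\rangle_1$ gives $gh$. So $G$ is abelian, a contradiction.

\emph{The case $k\ge2$.} Let $\mathcal S$ have objects $0,1$, with
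$$\mathcal S(0,0)=\mathcal S(1,1)=I,\qquad \mathcal S(0,1)=X,\qquad \mathcal S(1,0)=Z_3.$$
All compositions are forced. Each axiom either has a source of degree at least 3 or involves at most one factor other than $I$, so $\mathcal S$ is a $\V$--category. Put $\A=\U\ot^{(1)}_1\mathcal S$, using Forcey's product. The two objects of $\mathcal S$ and the unique $\V$--functor $\mathcal S\to\I$ give
$$e_0,e_1:\U\to\A,\qquad r:\A\to\U,\qquad re_0=re_1=1.$$
Since $\U(x,x)$ receives a morphism from $I$, it equals $I$. Hence $\A(e_sx,e_sx)=I$ and $\A(e_0x,e_1x)=X$.

Write $x_{st}=\langle e_s,e_t\rangle_i$ and $H_i=(\A\bt_i\A)(x_{00},x_{11})$. Let $P_i,Q_i:\A\bt_i\A\to\A$ be $1\bt_ir$ and $r\bt_i1$, followed by the unit constraints. Their components at $(x_{00},x_{11})$ are morphisms $p_i,q_i:H_i\to X$.

The functors (\ref{edges}) give a morphism from $X$ to the hom--object along each side of the square with vertices $x_{st}$. Composing through $x_{01}$ and through $x_{10}$ gives two morphisms
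$$m,m':Y_1=X\ot_1X\to H_i.$$
The first functor in (\ref{edges}) becomes the identity when followed by $P_i$, and becomes $e'r$ when followed by $Q_i$. The second becomes $er$ when followed by $P_i$, and the identity when followed by $Q_i$. The functors $er$ and $e'r$ map the hom--object $X$ to $I$. Therefore
$$p_im=\pi_1,\qquad q_im=\pi_2,\qquad p_im'=\pi_2.$$
So $p_i\ne q_i$ and $m\ne m'$. Only the objects $Y_l$ have two morphisms to $X$. Hence $H_i=Y_{l(i)}$ for some $l(i)$, and $m\ne m'$ forces $l(i)>1$.

For $i<j$, the interchanges $\eta^{ij}_{\A\U\U\A}$ and $\eta^{ij}_{\U\A\A\U}$ give two $\V$--functors $\theta,\theta':\A\bt_i\A\to\A\bt_j\A$. Naturality of $\eta^{ij}$ with respect to $e_0,e_1,r$, together with condition (a), gives
$$\theta\langle e_s,e_t\rangle_i=\langle e_s,e_t\rangle_j,\quad \theta'\langle e_s,e_t\rangle_i=\langle e_t,e_s\rangle_j,\quad P_j\theta=P_i,\quad P_j\theta'=Q_i.$$
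So $\theta$ and $\theta'$ both induce morphisms $H_i\to H_j$. These are distinct, because their composites with $p_j$ are $p_i$ and $q_i$. Hence $l(i)<l(j)$. We arrive at
$$1<l(1)<l(2)<\dots<l(k)\le k,$$
which is impossible.
\end{proof}

\section{Nerves of Categories of Enriched Categories}

Write $N\C$ for the realization of the nerve of a small category $\C$. For a 2--category $\C$, let $\C_m$ be the category with the same objects whose morphisms are strings of $m$ vertically composable 2--cells, and let $N\C$ be the realization of $m\mapsto N\C_m$. This is homotopy equivalent to the realized Street--Duskin nerve \cite{CCG}. For a strict monoidal $\V$, let $BN\V$ be the realization of the bar construction $n\mapsto(N\V)^n$. In general, first replace $\V$ by an equivalent strict monoidal category. The group completion of $N\V$ is $\Omega BN\V$, and it is equivalent to $N\V$ if $\V$ is connected \cite{Se}.

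The nerve of $\V\Cat$, with any bound on the size of its objects, is contractible, because the empty $\V$--category is initial. Discarding that object does not repair the statement proposed in \cite{F1}. For the discrete monoid $\V=(\mathbb N,+)$, the nonempty $\V$--categories form the contractible category of nonempty sets, whereas the group completion of $N\V$ is $\mathbb Z$. The trouble is that each hom--object $\A(a,b)$ needs a partner $\A(b,a)$. So we allow hom--objects to be absent.

\begin{definition}
The \emph{support} of a $\V_\bot$--category $\A$ is the preorder on $|\A|$ in which $a\le b$ when $\A(a,b)\ne\bot$. We call $\A$ \emph{rooted} if its support has a least element. Let $R\V$ be the full sub--2--category of $\V_\bot\Cat$ on the rooted categories whose object sets are hereditarily finite.
\end{definition}

The last condition only serves to make $R\V$ small. Note that $\V_\bot$--functors preserve the order. In iterating $R$ we use underlying ordinary categories.

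\begin{theorem}\label{nerve}
For every small monoidal category $\V$ there is a homotopy equivalence
$$N(R\V)\simeq BN\V,$$
whether $R\V$ is regarded as a category or as a 2--category. If $\V$ is $k$--fold monoidal, then $R\V$ is a $(k-1)$--fold monoidal sub--2--category of $\V_\bot\Cat$, and
$$\Omega^kN(R^k\V)\simeq\Omega BN\V.$$
\end{theorem}

We use the following standard facts \cite{Qu,Th}. A functor with an adjoint induces a homotopy equivalence of nerves, and so does a functor $f$ whose comma categories $f/d$ are all contractible. The category of simplices of the nerve of $\C$ has the homotopy type of $\C$. The nerve of the Grothendieck construction of a simplicial category $L$ is equivalent to the realization of $n\mapsto NL_n$. Finally, this realization preserves levelwise equivalences.

\begin{proof}
A monoidal equivalence induces a 2--equivalence on $R\V$, so for the first assertion we may assume that $\V$ is strict. Let $T$ be the full subcategory of the ordinary category $R\V$ on the objects whose support is one of the ordinals $[n]=\{0<\dots<n\}$. For an order preserving map $f$ from $[n]$ to the support of $\A$, define $f^*\A\in T$ by
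$$f^*\A(p,q)=\A(fp,fq)\ \text{ for }p\le q,\qquad f^*\A(p,q)=\bot\ \text{ for }p>q.$$
A $\V_\bot$--functor $\B\to\A$ with $\B\in T$ and object function $f$ factors through $f^*\A\to\A$ by a unique functor that is the identity on objects.

\emph{The nerve of $T$.} Let $L_n$ be the category of $\V_\bot$--categories with support $[n]$ and functors that are the identity on objects. The operations $f^*$ make $L$ a simplicial category, whose Grothendieck construction is $T$. This $L$ is a geometric nerve in the sense of \cite{CCG}, where its homotopy type is determined. Here is a direct argument. The functors $\Sigma:\V^n\to L_n$, formed using $\bot$, define a simplicial map from the bar construction to $L$, since $\V$ is strict. Each is left adjoint to $\A\mapsto(\A(n-1,n),\dots,\A(0,1))$. Hence $NT\simeq BN\V$.

\emph{From $T$ to $R\V$.} Let $\A$ be rooted. Taking object functions defines a functor from $T/\A$ to the category of simplices of the nerve of the support of $\A$. It has the right adjoint $f\mapsto(f^*\A\to\A)$. The support has an initial object, so $T/\A$ is contractible. Therefore $NT\simeq N(R\V)$ for the ordinary category $R\V$.

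\emph{The 2--cells.} Let $\A\times[m]$ have objects $(a,p)$, with hom--object from $(a,p)$ to $(b,q)$ equal to $\A(a,b)$ if $p\le q$ and to $\bot$ otherwise. It is rooted if $\A$ is. A $\V_\bot$--functor $\A\times[m]\to\B$ is the same as a string of $m$ composable natural transformations between functors $\A\to\B$. Their components are the images of the arrows $j_a:(a,p-1)\to(a,p)$. So the degeneracy $(R\V)_0\to(R\V)_m$ has the left adjoint $\A\mapsto\A\times[m]$. It follows that the category and the 2--category have equivalent nerves.

\emph{Iteration.} If $\V$ is $k$--fold monoidal, then so is $\V_\bot$. The support of $\A\ot_i^{(1)}\B$ is the product of the supports, and $\I$ is rooted. So $R\V$ is closed under Forcey's structure, and $R^j\V$ is $(k-j)$--fold monoidal for $j\le k$. For $j\ge1$ it is connected, since $\I$ maps to each of its objects. Thus for $1\le j<k$,
$$\Omega N(R^{j+1}\V)\simeq\Omega BN(R^j\V)\simeq N(R^j\V).$$
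Hence $\Omega^kN(R^k\V)\simeq\Omega N(R\V)\simeq\Omega BN\V$.
\end{proof}

At the level of spaces this gives a converse that needs no hypothesis on the products. Let $\V$ be any small monoidal category, let $k\ge2$, and suppose that $R\V$ has a $(k-1)$--fold monoidal structure of any kind. Theorem \ref{nerve}, applied to that structure, shows that the connected space $N(R\V)$ is a $(k-1)$--fold loop space. The group completion of the nerve of $\V$ is then a $k$--fold loop space.

\end{document}
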